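\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\1}{\mathbf 1}

\title[Graph discretization of the Steklov and Neumann problems]{A short proof of spectral convergence for graph discretizations of the Steklov and Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audet-Beaumont recently proved that the Steklov and Neumann eigenvalues of a Riemannian domain are approximated by those of proximity graphs whose edge weights are corrected near the boundary. We give a short, self-contained proof of his three theorems. It rests on flowing the domain inward by a few times the connection radius $\rho$, after which only crude estimates are needed near the boundary. The argument applies to arbitrary weights in the boundary layer that are bounded above and below, so the correction may be kept or omitted. It also improves the error for the averaged-trace Steklov problem on an $\epsilon$-net from $\sqrt\rho+\epsilon/\rho$ to $\rho+\epsilon/\rho$.
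\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the approximation theorems of Audet-Beaumont~\cite{AB}. These theorems carry the graph discretization of Burago, Ivanov and Kurylev~\cite{BIK} from closed manifolds to the Steklov and Neumann problems on domains. The obstacle is that the sharp energy inequalities of~\cite{BIK} use the symmetry of a ball, which is lost when the ball meets the boundary. In~\cite{AB} the edge weights are designed to compensate for this loss, and the compensation is then followed through the estimates. We show that one never needs a sharp inequality on such a ball.

Throughout, $H$ is a complete smooth Riemannian manifold of dimension $n\ge2$ with distance $d$, and $M\subset H$ is a compact domain with smooth nonempty boundary $\Sigma$. The sectional curvature of $H$ is at most $K$ in absolute value, its injectivity radius is at least $i_0$, and the two-sided normal injectivity radius of $\Sigma$ is at least $r_{tub}$. Every member of the class $\mathcal M_n(K,D,i_0,r_{tub})$ of~\cite{AB} satisfies these hypotheses. The Steklov and Neumann eigenvalues of $M$ are written $\sigma_k=\sigma_k(M)$ and $\lambda_k=\lambda_k(M)$, with $k\ge0$.

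\subsection{The discrete eigenvalues and the main results}

Let $B$ be a maximal $\epsilon$-separated subset of $\Sigma$, and let $X\supset B$ be a maximal $\epsilon$-separated subset of $M$. Points of $X$ at distance less than $\rho$ are joined by an edge. The energy $E$ of this graph involves symmetric weights $Q_{ij}$. We call them \emph{admissible}, with constant $q\ge1$, if
\begin{equation}\label{adm}
q^{-1}\le Q_{ij}\le q,\qquad\text{and}\qquad Q_{ij}=1\ \text{ whenever } d(x_i,\Sigma)>\rho\text{ and }d(x_j,\Sigma)>\rho .
\end{equation}
The weights of~\cite{AB} are admissible with $q$ depending only on $n$, and so are the weights $Q_{ij}\equiv1$. Let $T_s:L^2(X)\to L^2(B)$ be the trace obtained by averaging at scale $s$; full definitions are in Section~\ref{sec:def}. Put
\[
\sigma_k^s:=\inf_{\dim T_s\mathcal L=k+1}\ \sup_{u\in\mathcal L,\ T_su\ne0}\frac{E(u)}{\|T_su\|_B^2},
\qquad
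\lambda_k(X):=\inf_{\dim\mathcal L=k+1}\ \sup_{0\ne u\in\mathcal L}\frac{E(u)}{\|u\|_X^2},
\]
where $\mathcal L$ runs over subspaces of $L^2(X)$.

In the statements below, and in the rest of the paper, the weights are admissible and $c,C$ denote positive constants that depend only on $n,K,i_0,r_{tub}$ and $q$. The main theorem concerns $\sigma_k(X,B):=\sigma_k^\rho$.

\begin{theorem}\label{thm1}
If $\epsilon<\rho/16$ and $(1+\sigma_k)\rho<c$, then
\[
|\sigma_k(X,B)-\sigma_k|\le C\sigma_k\Big((1+\sigma_k)\rho+\frac\epsilon\rho\Big).
\]
\end{theorem}

Because $X$ is $\epsilon$-separated, $T_\epsilon$ is simply the restriction $u\mapsto u|_B$. Hence $\sigma_k^N(X,B):=\sigma_k^\epsilon$ is the usual Steklov eigenvalue of a graph with boundary.

\begin{theorem}\label{thm2}
If $\epsilon<\rho/16$ and $(1+\sigma_k)\rho<c$, then
\[
|\sigma_k^N(X,B)-\sigma_k|\le C\sigma_k\Big(\rho+\frac\epsilon\rho+\sigma_k\frac{\rho^2}\epsilon\Big).
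\]
Moreover, fix $M$, $q$ and an index $k$ with $\sigma_k>0$. Along any sequence of discretizations with $\rho\to0$ and $\epsilon/\rho\to0$, one has $\sigma_k^N(X,B)\to\sigma_k$ if and only if $\rho^2/\epsilon\to0$.
\end{theorem}

For the Neumann problem, $X$ may be any maximal $\epsilon$-separated subset of $M$.

\begin{theorem}\label{thm3}
If $\epsilon<\rho/16$ and $(1+\sqrt{\lambda_k})\rho<c$, then
\[
|\lambda_k(X)-\lambda_k|\le C\lambda_k\Big((1+\sqrt{\lambda_k})\rho+\frac\epsilon\rho\Big).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1--3 of~\cite{AB}. The errors there are
\[
C_k\Big(\sqrt\rho+\epsilon+\frac\epsilon\rho\Big),\qquad
C_k\Big(\sqrt\rho+\epsilon+\frac\epsilon\rho+\frac\rho{\sqrt\epsilon}\Big),\qquad
C_k\Big(\rho+\epsilon+\frac\epsilon\rho\Big),
\]
with $c_k,C_k$ depending on the class and on the eigenvalue. The first and third are stated for $\rho<c_k$. The second is stated for $\rho^2<c_k\epsilon$, which forces $\rho<c_k$ and, if $c_k\le1$, also $\rho^2/\epsilon\le\rho/\sqrt\epsilon$. Our bounds are uniform on any family on which the eigenvalue is bounded. We do not use the bounds assumed in~\cite{AB} on the diameters or on the injectivity radius of $\Sigma$.
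\end{remark}

\subsection{Relation to earlier work}

The closest work is~\cite{AB}. The discrete problems and the convergence theorems are due to that paper, as is the idea of proving the necessity of $\rho^2/\epsilon\to0$ by adding a function supported on $B$. None of its lemmas is used here. Lu~\cite{Lu} had earlier approximated Neumann eigenvalues with a graph that has extra edges along reflected geodesics. For random samples, Peoples and Harlim~\cite{PH} treat the Neumann and Dirichlet problems, and Lyons~\cite{Lyons} treats the Steklov problem on Euclidean domains. Colbois, Girouard and Raveendran~\cite{CGR} compare Steklov eigenvalues with those of coarse graphs up to multiplicative constants.

Our tools are known, and we reprove them in the form needed. From~\cite{BIK} we take the averaging over cells, the use of the geodesic flow (their Lemma~3.3), the comparison of two values through overlapping balls (their Lemma~3.4), and the smoothing kernel (their Section~5). Shrinking a domain along a transversal vector field is a standard way to mollify up to the boundary; see Ern and Guermond~\cite{EG}. The Rellich--Pohozaev identity was applied to Steklov eigenvalues by Provenzano and Stubbe~\cite{PS} and by Colbois, Girouard and Hassannezhad~\cite{CGH}, and this use goes back to H\"ormander~\cite{GKLP}. The contribution of this paper is to combine these tools so that the boundary weights play no role.

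\subsection{Outline of the proof and of the paper}

Let $\Phi_h$ be a diffeomorphism with distortion $1+O(\rho)$ that takes $M$ onto the set $M_h$ of points at depth at least $h=5\rho$. It serves in both directions of the min--max comparison.

Given an eigenfunction, we transplant it to $M_h$ and continue it as a constant along the normals. Its energy in the boundary layer is $O(\rho)$ by the Rellich identity, whatever the weights are. Given a discrete function, we smooth it, restrict it to $M_h$, where no ball is truncated, and pull it back by $\Phi_h$. The energy discarded in the layer is then available to pay for the change in the boundary values.

This makes several parts of~\cite{AB} unnecessary: the moment and duality relations for the weights, the comparison of curved and flat truncated kernels, the comparison of graph energies at different scales, and the uniform $H^2$, extension and interpolation estimates.

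Section~\ref{sec:def} contains the definitions and Section~\ref{sec:prelim} the preliminaries. Sections~\ref{sec:up} and~\ref{sec:low} bound $\sigma_k^s$ from above and below for all $\epsilon\le s\le\rho$, which proves Theorem~\ref{thm1}. Sections~\ref{sec:thm2} and~\ref{sec:neu} finish the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

\section{The discrete operators}\label{sec:def}

\subsection{Cells, energy and traces}

Write $B^H_\ell(x)$ for an open ball of $H$ and $B_\ell(x):=B^H_\ell(x)\cap M$. We use $|\cdot|$ for volume in $H$ and for area in $\Sigma$. The norms of $L^2(M)$ and $L^2(\Sigma)$ are $\|\cdot\|_M$ and $\|\cdot\|_\Sigma$.

Let $(V_i)$ be the Voronoi partition of $M$ determined by $X=(x_i)$, and $(W_b)$ the Voronoi partition of $\Sigma$ determined by $B=(x_b)$. Both use the distance $d$, with ties broken measurably. Set $m_i=|V_i|$ and $\mu_b=|W_b|$. We identify a function $u$ on $X$ with the step function on $M$ equal to $u_i$ on $V_i$, and a function on $B$ with the corresponding step function on $\Sigma$. Thus
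\[
\|u\|_X^2:=\sum_im_iu_i^2=\|u\|_M^2,\qquad \|v\|_B^2:=\sum_b\mu_bv_b^2=\|v\|_\Sigma^2 .
\]
With $\nu_n$ the volume of the unit ball of $\mathbb R^n$, let
\[
I_\ell:=\int_{\{v\in\mathbb R^n:\,|v|<\ell\}}v_1^2\,dv=\frac{\nu_n\ell^{n+2}}{n+2}.
\]
Write $i\sim j$ if $d(x_i,x_j)<\rho$. The energy, summed over ordered pairs, and the trace are
\[
E(u):=\frac1{I_\rho}\sum_{i\sim j}m_im_jQ_{ij}(u_i-u_j)^2,\qquad
(T_su)_b:=\frac{\sum_i\big(s^2-d(x_b,x_i)^2\big)_+m_iu_i}{\sum_i\big(s^2-d(x_b,x_i)^2\big)_+m_i}.
\]

\subsection{The corrected weights are admissible}

This subsection only confirms that the energy $E^D_\rho$ of~\cite{AB} satisfies \eqref{adm}. It is not used later.

For $0\le t\le1$ let $\mathbb D_t=\{x\in\mathbb R^n:|x|<1,\ x_n\ge-t\}$. Put $\omega=x_n/|x|$ and $c_\phi=1/(2I_1)$, and define
\[
A_T=\int_{\mathbb D_t}\frac{(1-\omega^2)^2|x|^2}{n-1},\qquad
A_N=(n-1)B_T=\int_{\mathbb D_t}\omega^2(1-\omega^2)|x|^2,\qquad
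B_N=\int_{\mathbb D_t}\omega^4|x|^2,
\]
\[
(a_0,b_0)=\frac{(B_N-B_T,\ A_T-A_N)}{2c_\phi(A_TB_N-A_NB_T)},\qquad
\Theta(t)=c_\phi\int_{\mathbb D_t}(1-|x|^2),
\]
\[
L=\frac{2c_\phi}{\Theta}x-\frac{c_\phi\Theta'}{\Theta^2}(1-|x|^2)e_n,\qquad
\Lambda=\max\Big\{1,\ \frac1{2c_\phi}\Big\|\int_{\mathbb D_t}\frac{L\otimes L}{a_0(1-\omega^2)+b_0\omega^2}\Big\|_{\rm op}\Big\}.
\]
Let $(a,b)=\Lambda\cdot(a_0,b_0)$ for $t<1$ and $a=b=1$ for $t\ge1$. The weight of~\cite{AB} is the symmetrization in $i,j$ of $a(t_i)(1-\eta_{ij}^2)+b(t_i)\eta_{ij}^2$, where $t_i=d(x_i,\Sigma)/\rho$ and $\eta_{ij}=\rho(t_j-t_i)/d(x_i,x_j)\in[-1,1]$.

It suffices to show that $A_T>A_N$ and $B_N>B_T$ on $[0,1]$. Indeed, $a_0$ and $b_0$ are then continuous and positive. Since $\Theta\ge1/2$ and $\Theta'$ is bounded, $\Lambda$ is bounded, and \eqref{adm} follows with $q=q(n)$.

Let $p(\omega)=\omega(1-\omega^2)^{(n-1)/2}$, so that $p'=(1-n\omega^2)(1-\omega^2)^{(n-3)/2}$. A sphere $\{|x|=\text{const}\}$ meets $\mathbb D_t$ in a set $\{\omega\ge-\beta\}$ with $0\le\beta\le1$. Its contributions to $A_T-A_N$ and $B_N-B_T$ are positive multiples of
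\[
\int_{-\beta}^1(1-\omega^2)p'\,d\omega=J+(1-\beta^2)p(\beta)
\qquad\text{and}\qquad
-\int_{-\beta}^1\omega^2p'\,d\omega=J-\beta^2p(\beta),
\]
where $J=2\int_{-\beta}^1\omega p\,d\omega>0$. Both are positive, because
$J\ge2(1-\beta^2)^{(n-1)/2}\int_{-\beta}^\beta\omega^2d\omega=\frac43\beta^2p(\beta)$.

\section{Preliminaries}\label{sec:prelim}

From now on $\rho<c$, $\epsilon<\rho/16$, $\epsilon\le s\le\rho$ and $h:=5\rho$. We use three textbook facts (see~\cite{Chavel,Gray}). For $|v|<c$, the Jacobian of $\exp_x$ at $v$ is $1+O(|v|^2)$, by Rauch comparison. The geodesic flow preserves the measure $dv\,dx$ on $TH$. Finally, the Hessian of a smooth distance function satisfies the Riccati equation along its gradient lines.

\subsection{The inward flow}

Let $\delta$ be the signed distance to $\Sigma$, positive inside $M$. It is $1$-Lipschitz on $H$ and smooth on $\{|\delta|<r_{tub}\}$. Put $r_0=r_{tub}/2$. Then
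\begin{equation}\label{hess}
|\nabla^2\delta|\le C\qquad\text{on }\{|\delta|\le r_0\}.
\end{equation}
To see this, let $Y$ be a parallel unit field along a geodesic normal to $\Sigma$. By the Riccati equation, $y=\nabla^2\delta(Y,Y)$ satisfies $y'\le K-y^2$. If $|y|>\sqrt K+1/r_0$ at a point of $\{|\delta|\le r_0\}$, then $y$ blows up, forwards or backwards, in time less than $r_0$. This is impossible inside the tube.

Fix $\chi\in C_c^\infty(-r_0,r_0)$ with $0\le\chi\le1$ and $\chi=1$ on $[-r_0/2,r_0/2]$. Let $\Phi_\tau$ be the flow of $Z:=\chi(\delta)\nabla\delta$. Since $|Z|\le1$ and $|\nabla Z|\le C$,
\begin{equation}\label{flow}
d(x,\Phi_\tau x)\le|\tau|,\qquad e^{-C|\tau|}|v|\le|d\Phi_\tau(v)|\le e^{C|\tau|}|v|.
\end{equation}
Write $M_\tau=\{\delta\ge\tau\}$ and $N_\tau=\{0\le\delta<\tau\}$. Then $\Phi_\tau(M)=M_\tau$ for $0\le\tau\le h$. The map $(z,\tau)\mapsto\Phi_\tau z$ gives Fermi coordinates from $\Sigma\times[-h,h]$ onto $\{|\delta|\le h\}$. By \eqref{flow}, the metric in these coordinates is within a factor $C$ of the product metric.

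\subsection{Volumes and the trace kernel}

For $x\in M$ and $0<\ell\le h$ we have
\begin{equation}\label{vol}
c\ell^n\le|B_\ell(x)|\le C\ell^n,\qquad
|\Sigma\cap B_\ell(x)|\le C\ell^{n-1},\qquad
|\Sigma\cap B_\ell(x)|\ge c\ell^{n-1}\ \text{ if }x\in\Sigma .
\end{equation}
Indeed, $B_\ell(x)$ contains the ambient ball of radius $\ell/2$ centered at $x$ or at $\Phi_{\ell/2}x$. For the areas, the set $\{\Phi_\tau z:z\in\Sigma\cap B_\ell(x),\ |\tau|<\ell\}$ has volume comparable to $\ell\,|\Sigma\cap B_\ell(x)|$. It lies in $B^H_{2\ell}(x)$, and it contains $B^H_{\ell/2}(x)$ when $x\in\Sigma$.

Every cell lies within distance $\epsilon$ of its vertex. Also $V_i\supset B_{\epsilon/2}(x_i)$ and $W_b\supset\Sigma\cap B_{\epsilon/2}(x_b)$. Therefore
\begin{equation}\label{cells}
c\epsilon^n\le m_i\le C\epsilon^n,\qquad\mu_b\ge c\epsilon^{n-1}.
\end{equation}

If $y\in V_i$, then $d(x_b,x_i)\le2d(x_b,y)$. So the cells $V_i$ with $d(x_b,x_i)<s/2$ cover $B_{s/4}(x_b)$, and the denominator of $(T_su)_b$ is at least $cs^{n+2}$. Consequently, for $z\in\Sigma$,
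\begin{equation}\label{kernel}
T_su(z)=\int_M\kappa(z,y)u(y)\,dy,\qquad 0\le\kappa(z,y)\le Cs^{-n}\1_{\{d(z,y)<s+2\epsilon\}},
\end{equation}
where $\kappa(z,\cdot)$ is a probability density that is constant on each $V_i$.

\subsection{Two integral inequalities}

The first is a localized form of~\cite[Lemma 3.3]{BIK}.

\begin{lemma}\label{liouville}
Let $0<\ell\le h$ and let $S\subset M$ be measurable. Suppose that $G$ is locally Lipschitz on an open set $\Omega\subset H$ that contains $B^H_\ell(x)$ for every $x\in S$. Then
\[
\int_S\int_{B_\ell(x)}(G(y)-G(x))^2\,dy\,dx\le(1+C\ell^2)\,I_\ell\int_\Omega|\nabla G|^2 .
\]
\end{lemma}

\begin{proof}
Write $y=\gamma_v(1)$, where $\gamma_v(\tau)=\exp_x(\tau v)$. By the Jacobian bound and Cauchy--Schwarz, the left side is at most
\[
(1+C\ell^2)\int_0^1\int_S\int_{|v|<\ell}\langle\nabla G,\gamma_v'(\tau)\rangle^2\,dv\,dx\,d\tau .
\]
For each $\tau$, the geodesic flow preserves measure and sends $\{x\in S,\,|v|<\ell\}$ into $\{x\in\Omega,\,|v|<\ell\}$. The integral of $\langle\nabla G,v\rangle^2$ over the latter set is $I_\ell\int_\Omega|\nabla G|^2$.
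\end{proof}

The second is Rellich's inequality. Let $\nu$ be the outward unit normal.

\begin{lemma}\label{rellich}
For $f\in C^\infty(M)$,
\[
\|\nabla f\|_\Sigma^2\le2\|\partial_\nu f\|_\Sigma^2+2\|\Delta f\|_M\|\nabla f\|_M+C\|\nabla f\|_M^2 .
\]
\end{lemma}

\begin{proof}
The vector field $2\langle Z,\nabla f\rangle\nabla f-|\nabla f|^2Z$ has divergence
\[
2\langle Z,\nabla f\rangle\Delta f+2\langle\nabla_{\nabla f}Z,\nabla f\rangle-|\nabla f|^2\operatorname{div}Z .
\]
Since $Z=-\nu$ on $\Sigma$, its normal component there is $|\nabla f|^2-2(\partial_\nu f)^2$. Apply the divergence theorem.
\end{proof}

\section{Upper bound on $\sigma_k^s$: from continuous to discrete}\label{sec:up}

\subsection{Discretizing a smooth function}

Given $f\in C^\infty(M)$, define a locally Lipschitz function $G$ on $\{\delta>-h\}$ by
\[
G=f\circ\Phi_h^{-1}\ \text{ on }M_h,\qquad G(\Phi_\tau z)=f(z)\ \text{ for }z\in\Sigma,\ |\tau|<h .
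\]
By \eqref{flow} and Fermi coordinates,
\begin{equation}\label{G}
\int_{M_h}|\nabla G|^2\le(1+C\rho)\|\nabla f\|_M^2,\qquad
\int_{\{|\delta|<h\}}|\nabla G|^2\le C\rho\|\nabla f\|_\Sigma^2 .
\end{equation}
Let $u_i$ be the mean of $G$ over $V_i$. The map $f\mapsto u$ is linear.

\begin{lemma}\label{disc}
With this notation,
\begin{align}
E(u)&\le\Big(1+C\rho+C\frac\epsilon\rho\Big)\|\nabla f\|_M^2+C\rho\|\nabla f\|_\Sigma^2,\label{discE}\\
\|T_su-f\|_\Sigma&\le C\rho\|\nabla f\|_\Sigma.\label{discT}
\end{align}
\end{lemma}

\begin{proof}
Jensen's inequality gives $m_im_j(u_i-u_j)^2\le\int_{V_i}\int_{V_j}(G(y)-G(x))^2\,dy\,dx$. By \eqref{adm}, $Q_{ij}\le1+q\1_{\{\delta(x_i)\le\rho\}}+q\1_{\{\delta(x_j)\le\rho\}}$. With $\ell=\rho+2\epsilon$, it follows that
\[
I_\rho E(u)\le\int_M\int_{B_\ell(x)}(G(y)-G(x))^2\,dy\,dx+2q\int_{N_{2\rho}}\int_{B_\ell(x)}(G(y)-G(x))^2\,dy\,dx .
\]
Apply Lemma~\ref{liouville} with $\Omega=\{\delta>-h\}$ to the first term and with $\Omega=\{|\delta|<h\}$ to the second. Since $I_\ell/I_\rho\le1+C\epsilon/\rho$, the bounds \eqref{G} give \eqref{discE}.

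As $\kappa(z,\cdot)$ is constant on cells, $T_su(z)=\int_M\kappa(z,y)G(y)\,dy$. For $0<\tau<s$, the point $x=\Phi_\tau z$ satisfies $G(x)=f(z)$ and $B_{s+2\epsilon}(z)\subset B_{4s}(x)$. Hence, by Jensen's inequality and \eqref{kernel},
\[
(T_su(z)-f(z))^2\le Cs^{-n}\int_{B_{4s}(x)}(G(y)-G(x))^2\,dy .
\]
Average over $\tau$, integrate over $z$, and use Lemma~\ref{liouville} with $S=N_s$ and $\Omega=\{|\delta|<h\}$. This yields
\[
\|T_su-f\|_\Sigma^2\le Cs^{-n-1}I_{4s}\int_{\{|\delta|<h\}}|\nabla G|^2\le Cs\rho\|\nabla f\|_\Sigma^2 .\qedhere
\]
\end{proof}

\subsection{The eigenvalue bound}

Let $f_0,f_1,\dots\in C^\infty(M)$ be Steklov eigenfunctions for $\sigma_0,\sigma_1,\dots$, orthonormal on $\Sigma$.

\begin{proposition}\label{upper}
If $(1+\sigma_k)\rho<c$, there is a $(k+1)$-dimensional subspace of $L^2(X)$ on which $T_s$ is injective and
\[
E(u)\le\bar\sigma\|T_su\|_B^2,\qquad\text{where }\ \bar\sigma:=\Big(1+C(1+\sigma_k)\rho+C\frac\epsilon\rho\Big)\sigma_k .
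\]
In particular, $\sigma_k^s\le\bar\sigma$.
\end{proposition}

\begin{proof}
Let $f\in\operatorname{span}(f_0,\dots,f_k)$ with $\|f\|_\Sigma=1$. Then $\Delta f=0$, $\|\nabla f\|_M^2\le\sigma_k$ and $\|\partial_\nu f\|_\Sigma\le\sigma_k$. Lemma~\ref{rellich} gives $\|\nabla f\|_\Sigma^2\le C\sigma_k(1+\sigma_k)$, and so Lemma~\ref{disc} gives
\[
E(u)\le\Big(1+C(1+\sigma_k)\rho+C\frac\epsilon\rho\Big)\sigma_k,\qquad
\|T_su\|_B\ge1-C(1+\sigma_k)\rho\ge\frac12 .
\]
The image of $\operatorname{span}(f_0,\dots,f_k)$ under $f\mapsto u$ is the required subspace.
\end{proof}

\section{Lower bound on $\sigma_k^s$: from discrete to continuous}\label{sec:low}

\subsection{Smoothing a discrete function}

Let $u\in L^2(X)$, viewed as a step function on $M$, and put $r=\rho-2\epsilon>7\rho/8$. For $x\in M$ define
\[
e(x):=\frac1{I_r}\int_{B_r(x)}(u(y)-u(x))^2\,dy,\qquad
\mathcal E_{\rm in}:=\int_{M_h}e,\qquad \mathcal E_{\rm bd}:=\int_{N_h}e .
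\]
If $x\in V_i$ and $y\in V_j\cap B_r(x)$, then $i\sim j$. If moreover $x\in M_h$, then $Q_{ij}=1$. Hence
\begin{equation}\label{split}
\mathcal E_{\rm in}+q^{-1}\mathcal E_{\rm bd}\le\frac{I_\rho}{I_r}E(u)\le\Big(1+C\frac\epsilon\rho\Big)E(u).
\end{equation}
We smooth $u$ with the kernel of~\cite{BIK}:
\[
F(x):=\frac1{\theta(x)}\int_{B_r(x)}\big(r^2-d(x,y)^2\big)u(y)\,dy,\qquad
\theta(x):=\int_{B_r(x)}\big(r^2-d(x,y)^2\big)\,dy .
\]
By \eqref{vol}, $\theta\ge cI_r$ on $M$.

\begin{lemma}\label{pointwise}
The function $F$ is $C^1$ on $M$, and:
\begin{enumerate}
\item[(a)] $(F-u)^2\le C\rho^2e$ on $M$;
\item[(b)] $|\nabla F|^2\le Ce$ on $M$, and $|\nabla F|^2\le(1+C\rho^2)e$ on $M_h$;
\item[(c)] $(u(x)-u(y))^2\le C\rho^2(e(x)+e(y))$ for all $x,y\in M$ with $d(x,y)\le5\rho/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value $F(x)$ is an average of $u$ over $B_r(x)$ with density at most $C\rho^{-n}$. Apply Jensen's inequality.

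(b) The kernel $(r^2-d(x,y)^2)_+$ is Lipschitz in $x$. Off the null set $\{d(x,y)=r\}$, its gradient is $2\exp_x^{-1}(y)\1_{\{d(x,y)<r\}}$. So $F$ is $C^1$ by dominated convergence. Fix a unit vector $w\in T_xH$ and let $\xi(y)=\langle\exp_x^{-1}y,w\rangle$. Differentiating $\theta F$ gives
\[
\frac{\theta(x)}2\,\partial_wF(x)=\int_{B_r(x)}(u(y)-u(x))\,\xi(y)\,dy+(u(x)-F(x))\int_{B_r(x)}\xi(y)\,dy .
\]
The Jacobian bound gives $\int_{B_r(x)}\xi^2\le(1+C\rho^2)I_r$. By Cauchy--Schwarz and (a),
\[
\frac{\theta(x)}2\,|\partial_wF(x)|\le\Big((1+C\rho^2)I_r+C\rho\,\Big|\int_{B_r(x)}\xi\Big|\Big)\sqrt{e(x)} .
\]
For every $x\in M$ we have $|\int\xi|\le C\rho^{n+1}$ and $\theta(x)\ge cI_r$, which proves the first bound. If $x\in M_h$, then $B_r(x)$ is a full ambient ball. The Euclidean values of $\int\xi$ and $\theta$ are $0$ and $2I_r$, so the Jacobian bound gives $|\int\xi|\le C\rho^{n+3}$ and $\theta(x)\ge2(1-C\rho^2)I_r$. This proves the second bound.

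(c) Let $o$ be the midpoint of the minimizing geodesic of $H$ from $x$ to $y$. If $o\notin M$, this geodesic meets $\Sigma$ and so stays where \eqref{hess} holds. Since $\delta\ge0$ at its endpoints, $\delta(o)\ge-C\rho^2$. In every case, therefore, some $o'\in M$ satisfies $d(o,o')\le\rho/16$. As $\frac58+\frac1{16}+\frac18<\frac78$, the set $B_{\rho/8}(o')$ lies in $B_r(x)\cap B_r(y)$. Its volume is at least $c\rho^n$. Now average the inequality
\[
(u(x)-u(y))^2\le2(u(p)-u(x))^2+2(u(p)-u(y))^2
\]
over $p\in B_{\rho/8}(o')$.
\end{proof}

\subsection{Energy and boundary values of the test function}

Our test function is $f:=F\circ\Phi_h\in C^1(M)$, which depends linearly on $u$. The point of the next lemma is that its two estimates use disjoint parts of the energy.

\begin{lemma}\label{smooth}
We have
\[
\|\nabla f\|_M^2\le(1+C\rho)\,\mathcal E_{\rm in},\qquad
\|T_su-f\|_\Sigma^2\le C\frac{\rho^2}s\,\mathcal E_{\rm bd}.
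\]
\end{lemma}

\begin{proof}
The first bound follows from $\Phi_h(M)=M_h$, \eqref{flow} and Lemma~\ref{pointwise}(b).

For the second, let $z\in\Sigma$ and $y\in M$ with $\kappa(z,y)\ne0$, so that $d(z,y)<9\rho/8$. Let $x=\Phi_{\tau}z$ with $0<\tau<\rho/8$. Then $d(x,y)\le5\rho/4$. Write
\[
u(y)-f(z)=\big(u(y)-u(x)\big)+\big(u(x)-F(x)\big)+\big(F(x)-F(\Phi_hz)\big).
\]
Bound the first difference by Lemma~\ref{pointwise}(c), the second by (a), and the third by integrating (b) along the normal geodesic from $z$. This gives
\[
(u(y)-f(z))^2\le C\rho^2e(y)+C\rho^2e(\Phi_\tau z)+C\rho\int_0^he(\Phi_tz)\,dt .
\]
After averaging over $\tau\in(0,\rho/8)$, the middle term is absorbed by the last. Jensen's inequality for the density $\kappa(z,\cdot)$ then yields
\[
(T_su(z)-f(z))^2\le C\rho^2\int_M\kappa(z,y)e(y)\,dy+C\rho\int_0^he(\Phi_tz)\,dt .
\]
By \eqref{kernel} and \eqref{vol}, $\int_\Sigma\kappa(z,y)\,dz$ is at most $C/s$, and it vanishes for $y\notin N_h$. Integration over $\Sigma$ thus gives the bound $C(\rho^2/s+\rho)\mathcal E_{\rm bd}$, and $\rho\le\rho^2/s$.
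\end{proof}

\subsection{The eigenvalue bound and the proof of Theorem~\ref{thm1}}

\begin{proposition}\label{lower}
For every $k\ge0$,
\[
\sigma_k^s\ge\Big(1+C\rho+C\frac\epsilon\rho+C\sigma_k\frac{\rho^2}s\Big)^{-1}\sigma_k .
\]
\end{proposition}

\begin{proof}
Let $\dim T_s\mathcal L=k+1$. Then $\mathcal L$ has a $(k+1)$-dimensional subspace on which $T_s$ is injective. In that subspace choose $u\ne0$ such that $f$ is orthogonal in $L^2(\Sigma)$ to $f_0,\dots,f_{k-1}$. Then $\sigma_k\|f\|_\Sigma^2\le\|\nabla f\|_M^2$. By Lemma~\ref{smooth} and Cauchy--Schwarz in $\mathbb R^2$,
\begin{align*}
\sigma_k\|T_su\|_B^2
&\le\Big(\sqrt{(1+C\rho)\,\mathcal E_{\rm in}}+\sqrt{C\sigma_k\rho^2s^{-1}\mathcal E_{\rm bd}}\Big)^2\\
&\le\Big(1+C\rho+Cq\sigma_k\frac{\rho^2}s\Big)\big(\mathcal E_{\rm in}+q^{-1}\mathcal E_{\rm bd}\big).
\end{align*}
Since $T_su\ne0$ and $\mathcal L$ was arbitrary, \eqref{split} finishes the proof.
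\end{proof}

Combine Propositions~\ref{upper} and~\ref{lower}, using $(1+x)^{-1}\ge1-x$ and $\rho\le\rho^2/s$. When $(1+\sigma_k)\rho<c$, we obtain
\begin{equation}\label{main}
|\sigma_k^s-\sigma_k|\le C\sigma_k\Big(\rho+\frac\epsilon\rho+\sigma_k\frac{\rho^2}s\Big)\qquad\text{for all }\epsilon\le s\le\rho .
\end{equation}
The case $s=\rho$ is Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

The case $s=\epsilon$ of \eqref{main} is the error estimate, and it shows that $\rho^2/\epsilon\to0$ is sufficient. It remains to prove necessity.

Let $E'$ be the energy obtained by doubling $Q_{ij}$ on all edges that meet $B$. These weights are admissible with constant $2q$. Proposition~\ref{upper}, applied to $E'$ with $s=\epsilon$, gives a subspace $\mathcal L$ with $\dim\mathcal L|_B=k+1$ on which $E'(u)\le\bar\sigma\|u|_B\|_B^2$. Here $\bar\sigma\ge\sigma_k$, and $\bar\sigma\to\sigma_k$ along the sequence.

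For $u\in\mathcal L$, let $w$ equal $u$ on $B$ and $0$ on $X\setminus B$. Use $(w_i-w_j)^2\le2w_i^2+2w_j^2$, the bound $\sum_{j\sim b}m_j\le C\rho^n$, and the bound $m_b\le C\epsilon\mu_b$ from \eqref{cells}. They give
\[
2E(w)\le\frac C{\rho^2}\sum_bm_bu_b^2\le\beta\|u|_B\|_B^2,\qquad\beta:=\frac{C\epsilon}{\rho^2}.
\]
For $\alpha\ge0$, the function $v=u+\alpha w$ depends linearly on $u$, and $v|_B=(1+\alpha)u|_B$. Adding $\alpha w$ affects only the edges that meet $B$, so $E(v)\le E'(u)+2\alpha^2E(w)$. Taking $\alpha=\bar\sigma/\beta$, we find
\[
\sigma_k^N(X,B)\le\frac{\bar\sigma+\alpha^2\beta}{(1+\alpha)^2}=\frac{\bar\sigma}{1+\bar\sigma/\beta}\le\frac{\bar\sigma}{1+c\,\sigma_k\rho^2/\epsilon}.
\]
If $\sigma_k>0$ and $\rho^2/\epsilon$ stays away from $0$ along a subsequence, then $\limsup\sigma_k^N(X,B)<\sigma_k$ along that subsequence.\qed

\section{The Neumann problem}\label{sec:neu}

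We keep the two constructions of Sections~\ref{sec:up} and~\ref{sec:low}; neither uses the set $B$. Put $\eta=(1+\sqrt{\lambda_k})\rho+\epsilon/\rho$, and assume $(1+\sqrt{\lambda_k})\rho<c$.

\subsection{Upper bound on $\lambda_k(X)$}

Let $f$ lie in the span of the first $k+1$ Neumann eigenfunctions, with $\|f\|_M=1$. Then $\partial_\nu f=0$, $\|\nabla f\|_M^2\le\lambda_k$ and $\|\Delta f\|_M\le\lambda_k$. Lemma~\ref{rellich} gives $\|\nabla f\|_\Sigma^2\le C\lambda_k(1+\sqrt{\lambda_k})$. Define $G$ and $u$ as in Section~\ref{sec:up}. By \eqref{discE} and \eqref{G},
\[
E(u)\le(1+C\eta)\lambda_k,\qquad\int_{\{\delta>-h\}}|\nabla G|^2\le C\lambda_k .
\]
Jensen's inequality on each cell, \eqref{cells} and Lemma~\ref{liouville} give
\[
\|u-G\|_M^2\le C\epsilon^{-n}\int_M\int_{B_{3\epsilon}(x)}(G(y)-G(x))^2\,dy\,dx\le C\epsilon^2\lambda_k .
\]
Also $\|G\|_M^2\ge\int_{M_h}G^2\ge1-C\rho$, by \eqref{flow}. Hence $\|u\|_X\ge1-C(1+\sqrt{\lambda_k})\rho\ge1/2$. So $f\mapsto u$ is injective on the span, and $\lambda_k(X)\le(1+C\eta)\lambda_k$.

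\subsection{Lower bound on $\lambda_k(X)$}

For $u\in L^2(X)$ define $F$ and $f=F\circ\Phi_h$ as in Section~\ref{sec:low}. Integrating along the flow, and using \eqref{flow}, Lemma~\ref{pointwise}(a),(b) and \eqref{split}, we get
\[
\|u-f\|_M\le\|u-F\|_M+\int_0^h\big\||\nabla F|\circ\Phi_\tau\big\|_M\,d\tau\le C\rho\sqrt{E(u)} .
\]
Every $(k+1)$-dimensional subspace of $L^2(X)$ contains some $u\ne0$ for which $f$ is orthogonal in $L^2(M)$ to the first $k$ Neumann eigenfunctions. For this $u$, the first bound of Lemma~\ref{smooth} and \eqref{split} give
\[
\sqrt{\lambda_k}\,\|u\|_X\le\|\nabla f\|_M+C\rho\sqrt{\lambda_kE(u)}\le(1+C\eta)\sqrt{E(u)} .
\]
Therefore $\lambda_k(X)\ge(1+C\eta)^{-2}\lambda_k\ge(1-2C\eta)\lambda_k$. This completes the proof of Theorem~\ref{thm3}.\qed

\begin{thebibliography}{99}

\bibitem{AB} S.~Audet-Beaumont, \emph{A graph discretization of the Steklov and Neumann problems on domains in complete Riemannian manifolds}, arXiv:2611.17491 (2026).

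\bibitem{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory \textbf{4} (2014), 675--714.

\bibitem{Chavel} I.~Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CGH} B.~Colbois, A.~Girouard and A.~Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. \textbf{278} (2020); arXiv:1810.00711.

\bibitem{CGR} B.~Colbois, A.~Girouard and B.~Raveendran, \emph{The Steklov spectrum and coarse discretizations of manifolds with boundary}, Pure Appl. Math. Q. \textbf{14} (2018), 357--392.

\bibitem{EG} A.~Ern and J.-L.~Guermond, \emph{Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes}, Comput. Methods Appl. Math. \textbf{16} (2016), 51--75.

\bibitem{GKLP} A.~Girouard, M.~Karpukhin, M.~Levitin and I.~Polterovich, \emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, J. Spectr. Theory \textbf{12} (2022), 195--225.

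\bibitem{Gray} A.~Gray, \emph{Tubes}, 2nd ed., Birkh\"auser, 2004.

\bibitem{Lu} J.~Lu, \emph{Graph approximations to the Laplacian spectra}, J. Topol. Anal. \textbf{14} (2022), 111--145.

\bibitem{Lyons} A.~Lyons, \emph{Spectral convergence of the discrete Steklov problem}, arXiv:2610.40920 (2026).

\bibitem{PH} J.~W.~Peoples and J.~Harlim, \emph{Spectral convergence of symmetrized graph Laplacian on manifolds with boundary}, Found. Data Sci. \textbf{8} (2026), 119--167.

\bibitem{PS} L.~Provenzano and J.~Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory \textbf{9} (2019), 349--377.

\end{thebibliography}

\end{document}
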